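\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\M{\mathfrak M}
\def\FF{\mathfrak F}
\def\Z{\tilde Z}
\def\acl{\mathrm{acl}}
\def\dcl{\mathrm{dcl}}
\def\Scl{\Sigma\mathrm{cl}}
\def\tp{\mathrm{tp}}
\def\Frob{\mathrm{Frob}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{Bounded Morphisms without Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bounded automorphism, simple theory, generic type, Pfaffian family}
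\subjclass[2010]{03C45, 12H05, 12H10}

\begin{abstract}
We give a short proof of Wagner's theorem that in a simple theory every $\Sigma$-bounded automorphism of a hyperdefinable group with trivial almost centre is hyperdefinable. It needs only the basic properties of generic types. We also reprove, without algebraic groups, his description of the definable endomorphisms of a field with Pfaffian operators.
\end{abstract}
\maketitle

\section*{Introduction}
Bounded automorphisms go back to Lascar's study \cite{La92} of the automorphism group of a strongly minimal set. They are those $\sigma$ for which $\sigma(x)$ is always algebraic over $x$ and a fixed small set $A$. Blossier, Hardouin and Mart\'\i n Pizarro \cite{BHMP} replaced the algebraic closure by a larger closure attached to the generic types, and determined the resulting {\em $\Sigma$-bounded} automorphisms for many fields with operators. Such descriptions are used in \cite{BCHM} to show that certain automorphism groups are simple.

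Wagner \cite{Wa20} derived the result of \cite{BHMP} from two more general theorems. The first, \cite[Theorem 2.1]{Wa20}, concerns a hyperdefinable group $G$ with trivial almost centre in a simple theory, and says that its $\Sigma$-bounded automorphisms are hyperdefinable. His proof uses the preservation of independence under $\Sigma$-closure in order to apply Ziegler's stabilizer lemma in $G\times G$. It then passes to the locally connected component of the stabilizer, and identifies the normalizer of that component with the graph of $\sigma$.

We shall prove the same theorem with none of these tools. The main observation is that for two suitable elements $a$ and $b$, and for generic $x$, the only $y$ satisfying
$$y\in\Scl(A,x)\qquad\text{and}\qquad\sigma(a)\,y\,\sigma(b)\in\Scl(A,axb)$$
is $\sigma(x)$. These conditions depend only on the type of $(x,y)$ over $A,a,b,\sigma(a),\sigma(b)$. So the graph of $\sigma$ contains a complete type, from which all of $\sigma$ can be read off by conjugation. The proof occupies Sections 1 and 2.

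The second theorem, \cite[Theorem 3.9]{Wa20}, describes the definable endomorphisms of a field with Pfaffian operators. In Section 3, which is independent of the rest, we obtain it from the Jordan--H\"older theorem and the linear independence of characters.

\section{Preliminaries}
Let $T$ be a simple theory, and $G$ a group hyperdefinable over $\emptyset$ in its monster model. Our terminology is that of \cite{Wa00}, and $d^g=g^{-1}dg$. An element $g\in G$ is {\em generic} over $B$ if $hg\ind B,h$ for all $h\in G$ with $h\ind_Bg$.

\begin{fact}\cite[Chapter 4]{Wa00}\label{generic}
Generic elements exist over every set $B$. Moreover:
\begin{enumerate}
\item For $B\subseteq B'$, an element $g$ is generic over $B'$ if and only if it is generic over $B$ and $g\ind_BB'$.
\item If $g$ is generic over $B$, so is $hgh'$ for all $h,h'\in G\cap\dcl(B)$.
\item A subgroup hyperdefinable over $B$ which contains an element generic over $B$ has bounded index.
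\end{enumerate}
\end{fact}
By (1) and symmetry, if $g$ is generic over $B$ and $g'$ is generic over $B,g$, then $g$ is generic over $B,g'$. We shall call this {\em exchange}.

\begin{definition}
Let $\Sigma$ be the family of partial types to which the generic types of $G$ are foreign. We write $e\in\Scl(B)$ if $\tp(e/B)$ is $\Sigma$-analysable.
\end{definition}
The set $\Scl(B)$ increases with $B$. Since $\Sigma$ is invariant, whether $e\in\Scl(B)$ depends only on $\tp(e,B)$. The one further property we need is that foreignness to $\Sigma$ extends to $\Sigma$-analysable types.

\begin{fact}\cite[Lemma 3.5.3]{Wa00}\label{foreign}
If $\tp(g/B)$ is foreign to $\Sigma$, then $g\ind_B\Scl(B)$. In particular, an element generic over $B$ is generic over any finite subset of $\Scl(B)$.
\end{fact}

The {\em almost centre} $\Z(G)$ consists of those $d\in G$ for which $C_G(d)$ has bounded index. The next observation is also used in the proof of \cite[Theorem 2.1]{Wa20}.

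\begin{lemma}\label{centre}
If $d\in G$ and $g$ is generic over $d,d^g$, then $d\in\Z(G)$.
\end{lemma}
\begin{proof}
Let $g'$ realize $\tp(g/d,d^g)$, independently of $g$ over $d,d^g$. Then $d^{g'}=d^g$, so $g'g^{-1}$ lies in $C_G(d)$. It is generic over $d$, and Fact \ref{generic}(3) applies.
\end{proof}

For a type $p$ in a group, $pp^{-1}$ denotes the hyperdefinable set $\{xx'^{-1}:x,x'\models p\}$.

\begin{lemma}\label{morley}
Let $(c_i:i<\omega)$ be a Morley sequence in a generic type $p$ over $C$, and put $u_i=c_0^{-1}c_i$.
\begin{enumerate}
\item If $h\in G$ and the sequence is indiscernible over $C,h$, then $u_i^h\in pp^{-1}$ for all $i$. In particular $u_i\in pp^{-1}$.
\item If $\Z(G)$ is trivial, then only the identity commutes with all the $u_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $x\models p$ independent of $c_0h$ over $C$. Then $c_0hx$ is generic over $C,c_0h$, so the partial type in $z$ which says $(c_0h)^{-1}z\models p$ does not divide over $C$. As $(c_ih:i<\omega)$ is $C$-indiscernible, there is $z$ such that $x_i=(c_ih)^{-1}z$ realizes $p$ for every $i$. Now $u_i^h=x_0x_i^{-1}$.

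(2) Suppose $e$ commutes with all $u_i$, and put $d=c_0ec_0^{-1}$. Then $d^{c_i}=e$ for all $i$. By compactness there are arbitrarily long Morley sequences in $p$ all of whose terms $c$ satisfy $d^c=e$. By local character some such $c$ is independent of $d,e$ over $C$, and hence generic over $d,d^c$. Lemma \ref{centre} gives $d=1$, so $e=1$.
\end{proof}

\section{$\Sigma$-bounded automorphisms of groups}
We keep $G$ and $\Sigma$ as above. As in \cite{Wa20}, we fix a set $A$ and a $|T(A)|^+$-saturated model $\M$ containing it. An automorphism $\sigma$ of the abstract group $G^\M$ is {\em $\Sigma$-bounded} over $A$ if $\sigma(g)\in\Scl(A,g)$ for every $g\in G^\M$.

\begin{theorem}[Wagner]\label{main}
Suppose $\Z(G)=\{1\}$, and let $\sigma$ be an automorphism of $G^\M$ which is $\Sigma$-bounded over $A$. Then $\sigma$ is hyperdefinable.
\end{theorem}
\begin{proof}
All elements will be taken in $\M$, as saturation allows. Since $\sigma$ is surjective, there is $b$ with $\sigma(b)$ generic over $A$. Let $a$ be generic over $A,b,\sigma(b)$, and let $g$ be generic over
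$$C=A\cup\{a,b,\sigma(a),\sigma(b)\}.$$
Put $p=\tp(g/C)$ and $q=\tp(g,\sigma(g)/C)$.

We first show that {\em $y=\sigma(x)$ whenever $(x,y)\models q$}. Put $z=axb$. Then
$$y\in\Scl(A,x)\qquad\text{and}\qquad\sigma(a)\,y\,\sigma(b)\in\Scl(A,z),$$
because this is true for the realization $(g,\sigma(g))$ of $q$. Hence $\Scl(A,x,z)$ contains the four elements
$$\sigma(x),\qquad y,\qquad\sigma(z),\qquad\sigma(a)\,y\,\sigma(b).$$
As $x$ is generic over $C$, exchange shows that $\sigma(b)$ is generic over $A,x$, and that $a$ is generic over $A,b,\sigma(b),x$. So $z$ is also generic over the latter set, and by exchange again $\sigma(b)$ is generic over $A,x,z$. By Fact \ref{foreign} it is generic over the four elements above, and therefore over
$$d=\sigma(x)^{-1}y\qquad\text{and}\qquad d^{\sigma(b)}=\sigma(z)^{-1}\,\sigma(a)\,y\,\sigma(b).$$
Lemma \ref{centre} yields $d=1$, as required.

It follows that in $\M$ the hyperdefinable subset $Q=qq^{-1}$ of $G\times G$ is the graph of the restriction of $\sigma$ to $pp^{-1}$. Let $r$ be the type over $C$ of some Morley sequence of length $\omega$ in $p$, and consider the following condition on $(h,k)\in G\times G$:
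\begin{itemize}
\item[$(*)$] there are $(c_i:i<\omega)\models r$ and $(v_i:i<\omega)$ such that, with $u_i=c_0^{-1}c_i$, all the pairs $(u_i,v_i)$ and $(u_i^h,v_i^k)$ lie in $Q$.
\end{itemize}
By compactness $(*)$ is hyperdefinable over $C$. We claim that it defines $\sigma$.

Given $h$, by Ramsey's theorem and compactness $r$ has a realization indiscernible over $C,h$. By Lemma \ref{morley}(1) all $u_i$ and $u_i^h$ are then in $pp^{-1}$, so $(h,\sigma(h))$ satisfies $(*)$ with $v_i=\sigma(u_i)$.

Conversely, suppose $(h,k)$ satisfies $(*)$, and write $k=\sigma(h')$. Then $v_i=\sigma(u_i)$ and $\sigma(u_i^h)=v_i^k=\sigma(u_i^{h'})$ for all $i$. So $h'h^{-1}$ commutes with all $u_i$, and $h'=h$ by Lemma \ref{morley}(2). Thus $k=\sigma(h)$.
\end{proof}

The case of fields follows by the reduction of \cite[Corollary 2.2]{Wa20}.

\begin{corollary}\label{field}
Let $K$ be a hyperdefinable field in a simple theory, and define $\Sigma$ using the generic types of $K$. Then every $\Sigma$-bounded automorphism of $K$ is hyperdefinable.
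\end{corollary}
\begin{proof}
We may assume $K$ infinite. It is then unbounded, since $x\ne y$ is expressed by the type-definable condition that $x-y$ be invertible. So in the affine group $G=K^+\rtimes K^\times$ all non-trivial conjugacy classes are unbounded, and $\Z(G)=\{1\}$. The coordinates of a generic of $G$ are independent generics of $K$, so its type is foreign to $\Sigma$. Hence Theorem \ref{main} applies to the automorphism induced on $G$, and we restrict to $K^+$.
\end{proof}

The idea of recovering $\sigma$ by conjugation from a hyperdefinable piece of its graph comes from \cite{Wa20}. There the piece is a locally connected subgroup, and only at the end is it seen to lie in the graph. Here this is known from the start, and the piece need not be a group. Lemma \ref{morley}(1) is a form of the familiar fact that the set of quotients of a generic set is thick; compare \cite[Section 3]{Gi11}.

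\section{Definable endomorphisms of fields with operators}
Simplicity plays no role in this section. Let $K$ be a field with a family $\FF=\{f_i:i<\alpha\}$ of additive endomorphisms which is {\em Pfaffian}: each $f_i(xy)$ is a finite sum $\sum_{j,k\le i}a^i_{j,k}f_j(x)f_k(y)$ with coefficients in $K$. Putting $\sigma_i=\sum_ja^i_{j,i}f_j$, we have
\begin{equation}\label{tri}
f_i(ax)=\sigma_i(a)f_i(x)+\sum_{k<i}c_{i,k}(a)f_k(x),
\end{equation}
where for each $i$ only finitely many of the functions $c_{i,k}$ are non-zero.

A {\em word} is a composition of members of $\FF$, the identity being the empty word. Discarding every $f_i$ which is a linear combination of its predecessors keeps the family Pfaffian, and by (\ref{tri}) does not change the $K$-span of the words. So we assume, as in \cite{Wa20}, that $\FF$ is linearly independent.

Let $K^\times$ act on the $K$-algebra of functions from $K^\times$ to $K$ by $(a\cdot f)(x)=f(ax)$. Products and powers of functions will always be pointwise. By (\ref{tri}), an element $a$ acts as the scalar $\sigma_i(a)$ on the line $\sum_{k\le i}Kf_k\big/\sum_{k<i}Kf_k$. So the additive map $\sigma_i$ is a ring endomorphism, the endomorphism {\em associated} to $f_i$. Let $\Omega$ be the monoid generated under composition by the $\sigma_i$ and the Frobenius, where $\Frob$ means the identity in characteristic zero. Let $V$ be the $K$-algebra of functions on $K^\times$ generated by the words.

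\begin{lemma}\label{weights}
Every finite subset of $V$ lies in a finite-dimensional $K^\times$-module of functions whose composition factors are lines, on each of which $K^\times$ acts by a product of members of $\Omega$.
\end{lemma}
\begin{proof}
Call a finite sequence $(g_t)_t$ of functions {\em triangular}, with {\em weights} $\chi_t$, if $a\cdot g_t-\chi_t(a)g_t$ is always a linear combination of the terms before $g_t$. Concatenation preserves triangularity. So by (\ref{tri}) and induction on $i$, each $f_i$ occurs in a triangular sequence $(f_{i_s})_s$ with weights $\sigma_{i_s}$.

If $(g_t)_t$ and $(g'_s)_s$ are triangular with weights $\chi_t$ and $\chi'_s$, then the lexicographically ordered sequences $(f_{i_s}\circ g_t)_{s,t}$ and $(g'_sg_t)_{s,t}$ are triangular, with weights $\sigma_{i_s}\circ\chi_t$ and $\chi'_s\chi_t$. Indeed, expanding the term of index $(s,t)$ at $ax$ only produces terms of index $(s',t')$ with $s'\le s$ and $t'\le t$. Thus every word occurs in a triangular sequence with weights in $\Omega$, and any finitely many products of words occur in one whose weights are products of members of $\Omega$. Take its span.
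\end{proof}

The next lemma is known; see Gr\"uninger \cite[Section 3]{Gr14}, where the same symmetric sum is used. We include the proof.

\begin{lemma}\label{unique}
Let $\tau_1,\ldots,\tau_m$ and $\rho_1,\ldots,\rho_n$ be non-empty lists of endomorphisms of the field $K$ with $\prod_s\tau_s(x)=\prod_t\rho_t(x)$ for all $x\in K$. In characteristic $p>0$, assume that neither list has $p$ equal terms. Then the lists agree up to order.
\end{lemma}
\begin{proof}
We may assume $m\ge n$. Apply $\Delta_{x_1}\cdots\Delta_{x_m}$, where $\Delta_yf(x)=f(x+y)-f(x)$. The left side becomes
$$\sum_{\pi\in S_m}\tau_{\pi(1)}(x_1)\cdots\tau_{\pi(m)}(x_m).$$
The right side becomes $0$ if $n<m$, and the analogous sum if $n=m$. The summands are characters of $(K^\times)^m$. The number of occurrences of $\tau_1(x_1)\cdots\tau_m(x_m)$ on the left is the product of the factorials of the multiplicities in the first list, which is non-zero in $K$. By linear independence of characters, it also occurs on the right.
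\end{proof}

\begin{theorem}[Wagner]\label{operators}
Suppose that $(K,+,\cdot,f:f\in\FF)$ is $\aleph_0$-saturated, and that $\acl(B)=\langle B\rangle^{alg}\cap K$ for all $B\subseteq K$, where $\langle B\rangle$ is the closure of $B$ under $\FF$. If $\sigma$ is a definable endomorphism of the field $K$, then $\Frob^j\circ\sigma\in\Omega$ for some $j\ge0$.
\end{theorem}
(Saturation is also needed in \cite{Wa20}, for the same compactness argument.)
\begin{proof}
Let $\sigma$ be definable over the finite set $B$. For $P\in V[Y]$ and $a\in K^\times$, let $P(a,Y)\in K[Y]$ be obtained by evaluating the coefficients at $a$. Since $\sigma(a)\in\acl(B,a)$, the hypothesis and compactness give $P_1,\ldots,P_\ell\in V[Y]$ such that for every $a\in K^\times$ some $P_i(a,Y)$ is non-zero and vanishes at $\sigma(a)$.

Put $I(a)=\{i:P_i(a,Y)\ne0\}$, choose $a_0$ with $I(a_0)$ maximal, and let $P=\prod_{i\in I(a_0)}P_i$. Then $P\ne0$, as $P(a_0,Y)\ne0$. For any $a$, either one of the factors of $P(a,Y)$ is zero, or $I(a)=I(a_0)$. In both cases $P(a,\sigma(a))=0$. So we have a relation
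$$v_n\sigma^n+\cdots+v_1\sigma+v_0=0\qquad\text{with $v_k\in V$ and $v_n\ne0$.}$$

Let $U$ be a module containing $v_0,\ldots,v_n$ as in Lemma \ref{weights}. The modules $\sigma^nU$ and $\sum_{k<n}\sigma^kU$ both contain the non-zero function $v_n\sigma^n$, so by Jordan--H\"older they have a composition factor in common. Thus $\sigma^n\chi=\sigma^k\chi'$ on $K^\times$ for some $k<n$ and some products $\chi,\chi'$ of members of $\Omega$. Hence
$$x\,\sigma(x)^{n-k}\chi(x)=x\,\chi'(x)\qquad\text{for all }x\in K.$$
Both sides are products of endomorphisms. In characteristic $p>0$, replace $p$ equal factors $\tau$ on one side by the single factor $\Frob\circ\tau$, for as long as this is possible. In the end some $\Frob^j\circ\sigma$ is a factor on the left, while all factors on the right are in $\Omega$. Lemma \ref{unique} finishes the proof.
\end{proof}

The triangular form of the words is taken from \cite[Corollaire 1.5]{BHMP}, and the initial use of compactness from \cite{Wa20}. Both papers go on to produce an additive equation for $\sigma$ from the structure of algebraic subgroups of a vector group. This step is unnecessary here, since weights can be compared in any polynomial equation. As explained at the end of \cite{Wa20}, Corollary \ref{field} and Theorem \ref{operators} together imply \cite[Th\'eor\`eme 3.1]{BHMP}.

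\end{document}
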